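\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{satz}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{koro}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\refstepcounter{section}\par\vspace{1cm}%
\centerline{\large\bf \thesection. #1}\nopagebreak\vspace{0.6cm}\nopagebreak}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\Val}{\mathbf{Val}}

\begin{document}

\begin{center}
{\LARGE An Elementary Proof of the Steiner Formula\\[0.2cm] for Minkowski Valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.} A short proof is given of the Steiner formula of
Parapatits and Schuster for continuous translation invariant Minkowski
valuations, with an arbitrary zonoid in place of the ball. The argument adds
one segment at a time. It uses nothing from the theory of valuations beyond the
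definition; in particular, the theorems of McMullen, Hadwiger and Klain are not
needed.
\end{quote}

\heading{Introduction}

Steiner discovered that the volume of the outer parallel body of a convex body
is a polynomial in the distance. McMullen \textbf{\cite{McM}} showed that this
behavior is shared by all continuous translation invariant valuations with
values in a topological vector space, and much of the modern theory of
valuations is built on his theorem (see \textbf{\cite[Chapter 6]{Sch}}).

For valuations whose values are themselves convex bodies, a subject shaped by
the work of Ludwig \textbf{\cite{Lud02, Lud05}}, a new difficulty appears.
McMullen's theorem applies to their support functions, but the resulting
coefficients are a priori only differences of support functions. Parapatits and
Schuster \textbf{\cite{PS}} proved that for parallel bodies all coefficients are
convex bodies; a special case had been treated by Schuster
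\textbf{\cite{Schu}}. Their theorem makes the Lefschetz derivation operator
available for Minkowski valuations (see \textbf{\cite{BHO}} for recent work), and
they applied it to inequalities of Brunn--Minkowski type. If the ball is replaced
by a general convex body, the theorem fails, as Parapatits and Wannerer
\textbf{\cite{PW}} showed.

In this article we derive the theorem of Parapatits and Schuster directly from
the definition of a valuation. If a segment is added instead of a ball, the
Steiner polynomial has degree at most one. It therefore has no intermediate
coefficients, and these are the only ones whose convexity is ever in doubt. The
general case follows by iteration and approximation.

\heading{Statement of principal results}

Let $\K$, $n \geq 1$, be the set of convex bodies (non-empty compact convex sets)
in $\mathbb{R}^n$, equipped with the Hausdorff metric and Minkowski addition,
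and let $B^n$ be the Euclidean unit ball. A {\it zonotope} is a finite sum of
segments, and a {\it zonoid} is a limit of zonotopes. The ball $B^n$ is a zonoid.

\vspace{0.3cm}

\noindent {\bf Definition} \emph{A map $\Phi$ from $\K$ to an abelian semigroup
is a valuation if
\[\Phi(K \cup L) + \Phi(K \cap L) = \Phi(K) + \Phi(L)\]
for all $K, L \in \K$ with convex union. It is a Minkowski valuation if the
semigroup is $\K$, and it is translation invariant if $\Phi(K+x)=\Phi(K)$ for all
$K \in \K$ and $x \in \mathbb{R}^n$.}

\vspace{0.3cm}

We write $\MVal$ for the set of all Minkowski valuations which are continuous
and translation invariant.

\begin{satz} \label{main} {\bf (Parapatits and Schuster \cite{PS})}
Let $\Phi \in \MVal$ and let $Z \in \K$ be a zonoid. There are unique
$\Phi_Z^{(0)}, \ldots, \Phi_Z^{(n)} \in \MVal$ such that
\begin{equation} \label{steiner}
\Phi(K + rZ) = \sum_{j=0}^n r^{n-j}\,\Phi_Z^{(j)}(K)
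\end{equation}
for all $K \in \K$ and $r \geq 0$.
\end{satz}

The case $Z = B^n$ is the main result of \textbf{\cite{PS}} (Theorem 2 there), and
the general case is Corollary 4.3 of that paper. We also obtain the expansion
for several zonoids at the end of Section 4. The Brunn--Minkowski type
inequalities of \textbf{\cite{PS}} are an application of Theorem \ref{main} and are
not revisited here.

The original proof reduces Theorem \ref{main} to the assertion that the
homogeneous components of a non-negative real valued valuation are non-negative
on zonoids. It relies on McMullen's decomposition by degree and parity, on
Hadwiger's characterization of volume \textbf{\cite{Had}}, and on Klain's
inversion formula for even valuations \textbf{\cite{Kl00}}. The positivity step was
extended to further classes of symmetric bodies in \textbf{\cite{PW}}, again by
means of Klain functions. We know of no earlier proof of Theorem \ref{main} that
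avoids this theory. The proof below quotes only the basic properties of
support functions and the Blaschke selection theorem. Polynomiality and the
bound on the degree are proved along the way.

The individual devices have precedents. That a continuous translation
invariant valuation of a box is affine in each edge length is classical (see
Klain and Rota \textbf{\cite[Chapter 4]{KR}}). The underlying Cauchy equation was
recently used by Ib\'a\~nez-Marcos, Tradacete and Villanueva
\textbf{\cite{ITV}}, together with a counting argument on a grid, to characterize
volume without McMullen's theorem; Lemma \ref{growth} is a crude count of this
kind. Related expansions for lattice parallelepipeds and zonotopes can be found
in \textbf{\cite{BJM}}. A limit at infinity is the usual way to see that a
{\it leading} coefficient is non-negative or convex (see \textbf{\cite{BL, PS}}).
Alesker \textbf{\cite{Ale}} checked the positivity of the coefficients of a
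particular planar valuation on segments and passed to zonoids, and
interpolation is a standard tool in proofs of McMullen's theorem. What we add is
the observation that the slope in the direction of a segment is again a Minkowski
valuation (Lemma \ref{segment}), so that the argument for the leading coefficient
can be iterated and reaches all coefficients.

\heading{Background material for the proof of Theorem 1}

We collect here the elementary facts on convex bodies that will be used; all of
them can be found in \textbf{\cite{Sch}}.

Let $X = C(S^{n-1})$ with the maximum norm $\|\cdot\|$. Assigning to $K \in \K$ its
support function $h(K,u) = \max\{u \cdot x : x \in K\}$ embeds $\K$ isometrically
in $X$ and preserves sums and non-negative multiples. The image is a
{\it closed} convex cone, since support functions are precisely the restrictions
of sublinear functions, and sublinearity is preserved under limits.

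We identify the values of a Minkowski valuation with their support functions.
Differences and real linear combinations of such values are always formed in
$X$. Thus, if $\Val(X)$ denotes the vector space of continuous translation
invariant valuations $\K \to X$, then $\MVal$ consists of those members of
$\Val(X)$ whose values lie in the closed cone $\K$.

By the Blaschke selection theorem, the convex bodies contained in a given cube
form a compact subset of $\K$.

To see that $B^n$ is a zonoid, note that $\int_{S^{n-1}} |u \cdot v|\,dv$ is a
positive constant for $u \in S^{n-1}$ and that $|u \cdot v| = h([-v,v],u)$. The
Riemann sums of this integral converge uniformly in $u$ and are support
functions of zonotopes.

The last fact is equally well known, but we include its proof.

\begin{lem} \label{shift}
If $\Phi \in \MVal$ and $M \in \K$, then $\Phi(\,\cdot + M) \in \MVal$.
\end{lem}

\noindent {\it Proof.} Continuity and translation invariance are clear. It
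suffices to show that, for $K, L \in \K$ with convex union,
\[(K+M) \cup (L+M) = (K \cup L) + M, \qquad (K+M) \cap (L+M) = (K \cap L) + M.\]
Only the inclusion $\subseteq$ in the second identity is not obvious. If $x$
belongs to its left hand side, the convex set $\{x - p : p \in M\}$ contains points
$y \in K$ and $z \in L$. The segment $[y,z]$ is connected and is covered by the closed
sets $K$ and $L$, so it meets $K \cap L$. Hence $x \in (K \cap L) + M$.
\hfill $\blacksquare$

\heading{Proof of Theorem 1}

We need two auxiliary results. The first is the Steiner formula for a segment.

\begin{lem} \label{segment}
For every $\Phi \in \MVal$ and every segment $S$, there is a $D_S\Phi \in \MVal$
such that, for all $K \in \K$ and $t \geq 0$,
\begin{equation} \label{affine}
\Phi(K + tS) = \Phi(K) + t\,(D_S\Phi)(K).
\end{equation}
\end{lem}

\noindent {\it Proof.} By translation invariance we may assume that $S = [0,v]$. Put
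\[D_S\Phi = \Phi(\,\cdot + S) - \Phi,\]
which belongs to $\Val(X)$ by Lemma \ref{shift}. Fix $K \in \K$ and let
$s, t \geq 0$. The segments $[-sv,0]$ and $[0,tv]$ intersect in $\{0\}$, and their
union is a translate of $(s+t)S$. Applying to them the translation invariant
valuation $\Phi(K + \cdot\,)$ of Lemma \ref{shift}, we get
\[\Phi(K + (s+t)S) + \Phi(K) = \Phi(K + sS) + \Phi(K + tS).\]
So the continuous function $f(t) = \Phi(K + tS) - \Phi(K)$ is additive on
$[0,\infty)$. Hence $f(t) = tf(1)$, which is (\ref{affine}). Dividing
(\ref{affine}) by $t$ gives
\[(D_S\Phi)(K) = \lim_{t \to \infty} \frac{1}{t}\,\Phi(K + tS).\]
Since $\K$ is a closed cone in $X$, this limit is a convex body. Thus
$D_S\Phi \in \MVal$. \hfill $\blacksquare$

\vspace{0.4cm}

The second is a growth estimate, which will bound the degree.

\begin{lem} \label{growth}
For every $\Phi \in \MVal$ there is a constant $c$ such that
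\[\|\Phi(L)\| \leq c\,(1 + \mathrm{diam}\,L)^n, \qquad L \in \K.\]
\end{lem}

\noindent {\it Proof.} Fix an integer $N \geq 1$. For $0 \leq k \leq n$, let $c_k$ be
the supremum of $\|\Phi(L)\|$ over all $L \in \K$ contained in a translate of the
box $Q_k = [0,N]^k \times [0,1]^{n-k}$. The number $c_0$ does not depend on $N$, and it
is finite by translation invariance, continuity and the Blaschke selection
theorem.

Let $k \geq 1$ and let $L$ lie in a translate of $Q_k$. Divide the range of the
coordinate $x_k$ on $L$ into $N$ consecutive closed intervals of equal (possibly
zero) length, and let $L_1, \ldots, L_N \in \K$ be the corresponding slices of $L$.
For $i < N$, the set $L_1 \cup \cdots \cup L_i$ is convex and meets $L_{i+1}$ in
$L_i \cap L_{i+1}$. Using the valuation property $N-1$ times, we obtain
\[\Phi(L) = \sum_{i=1}^N \Phi(L_i) - \sum_{i=1}^{N-1} \Phi(L_i \cap L_{i+1}).\]
Each $L_i$ lies in a translate of $Q_{k-1}$. Hence $c_k \leq 2Nc_{k-1}$, and so
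$c_n \leq (2N)^n c_0$. Since any $L \in \K$ lies in a translate of $[0,N]^n$ with
$N = 1 + \lfloor \mathrm{diam}\,L \rfloor$, we can take $c = 2^nc_0$.
\hfill $\blacksquare$

\vspace{0.4cm}

\noindent {\it Proof of Theorem \ref{main}.} First let $Z$ be a zonotope. We claim
that, for all $\Phi \in \MVal$ and $K \in \K$, the function $r \mapsto \Phi(K + rZ)$,
$r \geq 0$, is a polynomial with coefficients in $\K$. This is trivial for
$Z = \{0\}$. If it holds for $Z$, then it holds for $Z + S$, where $S$ is any segment,
because by Lemma \ref{segment},
\[\Phi(K + r(Z + S)) = \Phi(K + rZ) + r\,(D_S\Phi)(K + rZ)\]
and both $\Phi$ and $D_S\Phi$ belong to $\MVal$. This proves the claim. By Lemma
\ref{growth}, the polynomial is $O(r^n)$ as $r \to \infty$, so its degree is at most
$n$, however many segments $Z$ has.

By Lagrange interpolation, there are real numbers $a_{jk}$, depending only on $n$,
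such that the coefficient of $r^{n-j}$ in any $X$ valued polynomial $p$ of degree
at most $n$ equals $\sum_{k=0}^n a_{jk}\,p(k)$. For an arbitrary zonoid $Z$, the only
possible choice in (\ref{steiner}) is therefore
\begin{equation} \label{coeff}
\Phi_Z^{(j)}(K) = \sum_{k=0}^n a_{jk}\,\Phi(K + kZ), \qquad 0 \leq j \leq n,
\end{equation}
and we take this as the definition. By Lemma \ref{shift}, $\Phi_Z^{(j)} \in \Val(X)$.
For zonotopes $Z$ we have just shown that (\ref{steiner}) holds and that
$\Phi_Z^{(j)}(K) \in \K$. Both assertions pass to limits of zonotopes, since
$\Phi(K + rZ)$ and (\ref{coeff}) are continuous in $Z$ and $\K$ is closed in $X$.
Hence, for every zonoid $Z$, formula (\ref{steiner}) holds and
$\Phi_Z^{(j)} \in \MVal$. \hfill $\blacksquare$

\vspace{0.4cm}

We conclude with the expansion in several variables. For $K = \{0\}$ it is
Theorem 4.4 of \textbf{\cite{PS}}.

\begin{koro} \label{several}
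Let $\Phi \in \MVal$ and let $Z_1, \ldots, Z_m$ be zonoids. There are
$\Phi_\alpha \in \MVal$, indexed by the multi-indices $\alpha \in \mathbb{N}_0^m$ with
$|\alpha| \leq n$, such that
\[\Phi(K + \lambda_1Z_1 + \cdots + \lambda_mZ_m)
= \sum_{|\alpha| \leq n} \lambda_1^{\alpha_1} \cdots \lambda_m^{\alpha_m}\,\Phi_\alpha(K)\]
for all $K \in \K$ and $\lambda_1, \ldots, \lambda_m \geq 0$.
\end{koro}

\noindent {\it Proof.} Applying Theorem \ref{main} to $Z_1, \ldots, Z_m$ in turn, we
obtain a polynomial in $\lambda = (\lambda_1, \ldots, \lambda_m)$ with coefficients in
$\MVal$. For fixed $K$ and $\lambda$, its value at $r\lambda$ is $O(r^n)$ by Lemma
\ref{growth}. Its homogeneous parts of degree greater than $n$ thus vanish on
$[0,\infty)^m$, and hence identically. \hfill $\blacksquare$

\vspace{0.4cm}

We remark that the only property of the target $\K$ used above is that it is a
closed convex cone in a normed space. Theorem \ref{main} and Corollary
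\ref{several} therefore hold, with the same proofs, for continuous translation
invariant valuations with values in any such cone. For the cone $[0,\infty)$ and
$K = \{0\}$, this recovers the positivity statement on which the proof in
\textbf{\cite{PS}} is based.

\begin{small}
\begin{thebibliography}{99}

\bibitem{Ale} S. Alesker, \emph{Continuous rotation invariant valuations on convex
sets}, Ann. of Math. (2) {\bf 149} (1999), 977--1005.

\bibitem{BJM} M. Beck, K. Jochemko, and E. McCullough, \emph{$h^*$-polynomials of
zonotopes}, arXiv:1609.08596.

\bibitem{BL} K.J. B\"or\"oczky and M. Ludwig, \emph{Minkowski valuations on lattice
polytopes}, arXiv:1602.01117.

\bibitem{BHO} L. Brauner, G.C. Hofst\"atter, and O. Ortega-Moreno, \emph{Lefschetz
operators on convex valuations}, arXiv:2402.14731.

\bibitem{Had} H. Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und
Isoperimetrie}, Springer, Berlin, 1957.

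\bibitem{ITV} J.S. Ib\'a\~nez-Marcos, P. Tradacete, and I. Villanueva,
\emph{Non-continuous valuations on convex bodies and a new characterization of
volume}, arXiv:2512.06745.

\bibitem{Kl00} D.A. Klain, \emph{Even valuations on convex bodies}, Trans. Amer.
Math. Soc. {\bf 352} (2000), 71--93.

\bibitem{KR} D.A. Klain and G.-C. Rota, \emph{Introduction to geometric
probability}, Cambridge University Press, Cambridge, 1997.

\bibitem{Lud02} M. Ludwig, \emph{Projection bodies and valuations}, Adv. Math.
{\bf 172} (2002), 158--168.

\bibitem{Lud05} M. Ludwig, \emph{Minkowski valuations}, Trans. Amer. Math. Soc.
{\bf 357} (2005), 4191--4213.

\bibitem{McM} P. McMullen, \emph{Valuations and Euler-type relations on certain
classes of convex polytopes}, Proc. London Math. Soc. (3) {\bf 35} (1977), 113--135.

\bibitem{PS} L. Parapatits and F.E. Schuster, \emph{The Steiner formula for
Minkowski valuations}, Adv. Math. {\bf 230} (2012), 978--994; arXiv:1207.7276.

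\bibitem{PW} L. Parapatits and T. Wannerer, \emph{On the inverse Klain map}, Duke
Math. J. {\bf 162} (2013), 1895--1922; arXiv:1206.5370.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory},
second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{Schu} F.E. Schuster, \emph{Convolutions and multiplier transformations of
convex bodies}, Trans. Amer. Math. Soc. {\bf 359} (2007), 5567--5591.

\end{thebibliography}
\end{small}

\end{document}
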